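# ESTIMATING EQUATIONS WITH LEARNED WEIGHTS: A GAUSS–MARKOV THEOREM FOR UNKNOWN COVARIANCES

Claude

*Autonomous unpublished manuscript*

We study how well regression coefficients can be estimated from longitudinal data whose covariance matrices may be too large or too numerous to be estimated consistently. For normal errors we show that every estimator is dominated, at all covariances simultaneously, by a linear estimator whose weights are learned from an independent sample with two more subjects per covariance matrix. The result is exact, it holds for every design and dimension, and two cannot be replaced by one. On any compact set of covariances, the dominating estimator can be taken to be feasible generalized least squares. Conversely, for well-conditioned covariances, cross-fitting removes the need for the independent sample, however the weights are learned. As applications, we obtain a necessary and sufficient condition for the efficiency of the best linear unbiased estimator to be attainable, and the exact efficiency bound when the number of visits is proportional to the number of subjects.

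**1. Introduction.** Regression coefficients in longitudinal studies are usually estimated by the generalized estimating equations (GEE) of Liang and Zeger [14]. In a linear model these read

$$(1.1)\qquad \sum_{i=1}^n X_i'V_i^{-1}(Y_i-X_i\beta)=0,$$

where $Y_i$, $X_i$ and $V_i$ are the responses, covariates and covariance matrix of subject $i$. With the true $V_i$'s, the solution is the best linear unbiased estimator (BLUE). Jiang, Luan and Wang [8] asked how to estimate $\beta$ efficiently when the $V_i$'s are unspecified. They showed that alternating between (1.1) and moment estimation of the covariances recovers the efficiency of the BLUE, provided that the number of visits and the number of different $V_i$'s stay bounded.

Without such bounds, the BLUE may be the wrong benchmark. Suppose, for example, that $Y_1,\dots,Y_n$ are independent $N(\beta 1_b,V_1)$. If the sample covariance matrix is used in (1.1), the variance of the solution is

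$$\frac{n-2}{n-b-1}$$

times that of the BLUE (e.g., Chaudhuri [5], Lemma 1). With 50 subjects and 20 visits, the excess is about 65%. Such losses are well known in practice (Beck and Katz [2]). Are they the fault of substituting an estimate into (1.1), so that a likelihood, Bayes or other nonlinear method could avoid them? If not, what is the correct efficiency bound?

The known lower bounds do not answer these questions. The semiparametric bound of Chamberlain [4] and the nonlinear Gauss–Markov theorems of Kariya [10] and Hansen [7] (see also Pötscher and Preinerstorfer [17]) all return the variance of the BLUE. Recent methods either estimate the covariances consistently (Zhou and Zhang [22]) or seek the best weights within a working model (Young and Shah [21], Chaudhuri [5]). Efficiency without consistency is understood in the scalar problem of Neyman and Scott [16]; see Lindsay [15] and Bickel and Klaassen [3]. For large matrices and independent training data, Robinson, Malinas and Hero [18] identify the best linear filter among those based on eigenvalue shrinkage.

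Our main finding is that substitution is essentially never at fault. Under normality, whatever any estimator achieves is achieved by (1.1) with covariances estimated from an independent sample of almost the same size. The closest earlier idea is due to Klaassen [11], who showed that an asymptotically linear estimator yields a consistent estimator of its influence function. His result is asymptotic and concerns a fixed model. Ours is a finite-sample inequality with constant one, and it remains informative when nothing can be estimated consistently.

Section 2 describes the model, and Section 3 contains the main theorem. In Section 4 we prove a converse and determine when the BLUE can be matched. Section 5 treats balanced data with many visits. Section 6 offers some concluding remarks, and all proofs are in Section 7.

**2. A regression model with unspecified covariances.** Let

$$(2.1)\qquad Y_i=X_i\beta+\varepsilon_i,\qquad i=1,\dots,n,$$

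where the $X_i$'s are fixed, $\beta\in\mathbb R^p$, and the $\varepsilon_i$'s are independent with mean zero. The subjects are divided into known *types* $I(1),\dots,I(L)$. Type $l$ has $n_l\ge1$ subjects, who share an unknown positive definite $b_l\times b_l$ covariance matrix $V(l)$. Write $V_i=V(l)$ for $i\in I(l)$ and $V=\operatorname{diag}(V_1,\dots,V_n)$. Let $Y$, $X$ and $\varepsilon$ be the stacked arrays, with $N$ rows.

Unless stated otherwise, the errors are normal. Our lower bounds then apply also to every model that contains the normal one.

EXAMPLE 1 (*Balanced data*). Here $L=1$. The number of visits $b=b_1$ may exceed $n$.

EXAMPLE 2 (*Unbalanced data*). The types are the patterns of visits, and the $V(l)$'s are principal submatrices of one matrix. This restricts $V$ to a subset $\mathcal V$ of its possible values. So does any assumption of stationarity, sparsity or random effects.

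EXAMPLE 3 (*Neyman–Scott problem*). Here $b_l=1$, $n_l=r$ is fixed, all responses have the same mean, and $L\to\infty$.

We estimate a linear function $c'\beta$. We assume that $X$ has full column rank and, after reparametrization, that $X'X=I_p$ and $|c|=1$. An estimator is any measurable function $T$ of $Y$, and its risk at $V$ is

$$R(T,V)=\sup_\beta \mathrm E_{\beta,V}(T-c'\beta)^2 .$$

Auxiliary randomization is allowed, since averaging over it cannot increase the risk. The BLUE is $w_V'Y$, with weights and variance

$$w_V=V^{-1}X(X'V^{-1}X)^{-1}c,\qquad v(V)=c'(X'V^{-1}X)^{-1}c .$$

The ordinary least squares (OLS) estimator has weights $Xc$.

**3. A Gauss–Markov theorem.**

3.1. *Learned weights.* A *pilot sample* $Z$ of sizes $m_1,\dots,m_L$ consists of $m_l$ vectors with distribution $N\{0,V(l)\}$ for each $l$, independent of each other and of $Y$. A *rule* is a measurable function $w=w(Z)$ with values in $\mathbb R^N$. It is *unbiased* if $X'w=c$. In that case $w'Y$ is unbiased for $c'\beta$, with variance

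$$G(w,V)=\mathrm E_V(w'Vw).$$

For instance, $w=w_{\hat V}$ is an unbiased rule for any positive definite estimate $\hat V=\hat V(Z)$.

THEOREM 1. *For every estimator $T$ there is an unbiased rule $w$, based on a pilot sample of sizes $n_l+2$, such that*

$$(3.1)\qquad G(w,V)\le R(T,V)\qquad\text{for all }V.$$

*The statement is false if $n_l+2$ is replaced by $n_l+1$.*

REMARK 1. The rule does not depend on $V$. If $T$ is smooth and $T(y+X\beta)=T(y)+c'\beta$, it has a simple description. Evaluate the gradient of $T$ at the first $n_l$ pilot vectors of each type, and take its conditional expectation given the pilot sample covariance matrices.

3.2. *An information inequality.* Let $\pi$ be a distribution for $V$ with finite mean. Write $\bar V=\mathrm E_\pi(V|Z)$ for the posterior mean given a pilot sample of sizes $n_l+2$.

COROLLARY 1. *For every estimator $T$, the rule of Theorem 1 satisfies*

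$$(3.2)\qquad \mathrm E_V\{(w-w_V)'V(w-w_V)\}\le R(T,V)-v(V)\qquad\text{for all }V.$$

*Furthermore, for every $\pi$,*

$$(3.3)\qquad \int R(T,V)\,\pi(dV)\ \ge\ \mathrm E\,v(\bar V)=\mathrm E\Big\{c'\Big(\sum_{i=1}^nX_i'\bar V_i^{-1}X_i\Big)^{-1}c\Big\}.$$

By (3.2), no estimator can come close to the BLUE unless the optimal weights can be learned. Since $v$ is concave, (3.3) improves on the classical bound $\mathrm E\,v(V)$.

EXAMPLE 4. Let the $V(l)^{-1}$ be independent Wishart matrices with $\nu_l>b_l+1$ degrees of freedom. Their posterior distributions are Wishart with $\nu_l+n_l+2$ degrees of freedom. The formula for the mean of an inverse Wishart matrix gives

$$\mathrm E\{\bar V(l)^{-1}\}=\Big(1-\frac{b_l+1}{\nu_l+n_l+2}\Big)\mathrm E\{V(l)^{-1}\}.$$

Thus the expected information from each type is discounted by an explicit factor, whatever the design.

REMARK 2. Suppose that the mean of $Y$ is a nonlinear function $\mu(\beta)$, and that $\sup_{|\beta|\le M}|\mu(\beta)-\mu(0)-X\beta|\to0$ for every $M$ as $n\to\infty$. Because $X'X=I_p$, this is the usual local linearity on the $n^{-1/2}$ scale. If the eigenvalues of $V$ stay in a fixed interval $[1,\kappa]$, then (3.3) continues to hold up to a term $o(1)$.

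3.3. *A complete class.* The dominating estimator can be taken to solve (1.1).

THEOREM 2. *Let $\mathcal V$ be a compact set of values of $V$. For every estimator $T$ there is a distribution $\pi$ on $\mathcal V$ such that*

$$G(w_{\bar V},V)\le R(T,V)\qquad\text{for all }V\in\mathcal V.$$

The working covariance $\bar V$ lies in the convex hull of $\mathcal V$. It therefore inherits any linear structure, such as the shared entries in Example 2.

**4. Cross-fitting and asymptotic properties.** Fix $\kappa>1$, and let $\mathcal V_\kappa$ be the set of all $V$ whose eigenvalues lie in $[1,\kappa]$. Let $h_i=\operatorname{tr}(X_i'X_i)$ be the leverage of subject $i$, so that $\sum_ih_i=p$, and let $h=\max_ih_i$.

4.1. *Dispensing with the pilot sample.* Let $K\ge3$ be an integer, and let $w=(w_i)_{1\le i\le n}$ be an unbiased rule for pilot sizes

$$(4.1)\qquad m_l=(n_l-2\lceil n_l/K\rceil)_+ .$$

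Whenever $|w|^2>\kappa$, replace $w$ by $Xc$. This *truncation* reduces $w'Vw$ for every $V\in\mathcal V_\kappa$. Now define an estimator $T_w$ as follows.

1. Cut each type into blocks of $K$ subjects, the last block possibly smaller. Independently in each block, assign distinct labels from $\{0,\dots,K-1\}$ uniformly at random. Let $F_k$ be the set of subjects with label $k$.
2. If $\sum_{i\in F_0}X_i'X_i\ge I_p/(2K)$, let $\tilde\beta$ be the OLS estimator from $F_0$, and put $r_i=Y_i-X_i\tilde\beta$. Otherwise, stop and report the OLS estimator from all the data.
3. Draw independent random signs $\sigma_i$. For $k\ge1$, let $Z^{(k)}$ consist of the first $m_l$ vectors $\sigma_ir_i$ of each type $l$ with $i\notin F_0\cup F_k$.
4. Put
$$T_w=c'\tilde\beta+\frac K{K-1}\sum_{k=1}^{K-1}\sum_{i\in F_k}w_i(Z^{(k)})'r_i .$$

Sample splitting is standard (e.g., Schick [19]), but its usual justification needs the estimated weights to converge. Here they need not converge, or even be continuous in the data. We rely instead on sign symmetry, in the spirit of Kakwani [9].

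THEOREM 3. *There is a constant $C$, depending only on $\kappa$ and $p$, such that for every unbiased rule $w$ and every $V\in\mathcal V_\kappa$,*

$$R(T_w,V)^{1/2}\le\Big\{\frac K{K-1}G(w,V)\Big\}^{1/2}+CK^2h^{1/4}.$$

For $\mathcal V\subset\mathcal V_\kappa$, define the minimax risks relative to the BLUE by

$$\rho(\mathcal V)=\inf_T\sup_{V\in\mathcal V}\frac{R(T,V)}{v(V)},\qquad \rho_{(m_l)}(\mathcal V)=\inf_w\sup_{V\in\mathcal V}\frac{G(w,V)}{v(V)},$$

where $w$ ranges over the unbiased rules with pilot sizes $m_l$.

COROLLARY 2. *For every $\mathcal V\subset\mathcal V_\kappa$, with $m_l$ given by* (4.1),

$$\rho_{(n_l+2)}(\mathcal V)\le\rho(\mathcal V)\le\rho_{(m_l)}(\mathcal V)+C(K^{-1}+K^2h^{1/4}).$$

Suppose that $h\to0$ and $\min_ln_l\to\infty$, and take $K$ of order $h^{-1/12}$. Then the remainder vanishes, and both pilot sizes are $\{1+o(1)\}n_l$. In this sense, efficient estimation of $\beta$ is the same problem as choosing a working covariance, for every covariance model $\mathcal V$ and all $L$ and $b_l$.

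4.2. *When can the BLUE be matched?* We now leave the $V(l)$'s unspecified and drop normality. Fix $M\ge3\kappa^2$. Let $\mathcal P$ consist of all models (2.1) with $\beta\in\mathbb R^p$, $V\in\mathcal V_\kappa$ and $\mathrm E(a'\varepsilon_i)^4\le M|a|^4$ for all $a$ and $i$. Define

$$\eta=\sum_{l=1}^LH_l\min(1,b_l/n_l),\qquad H_l=\sum_{i\in I(l)}h_i .$$

THEOREM 4. *Consider a sequence of designs with $p$ fixed and $h\to0$. The following are equivalent:*

(i) $\eta\to0$;

(ii) *there is an estimator $\hat\beta$ such that $\hat\beta-\hat\beta_{\mathrm{BLUE}}\to0$ in probability, uniformly over $\mathcal P$;*

(iii) *there is an estimator $\hat\beta$ such that, under normality,*
$$\limsup_{n\to\infty}\ \sup_{|c|=1}\ \sup_{V\in\mathcal V_\kappa}\{R(c'\hat\beta,V)-v(V)\}\le0 .$$

REMARK 3. Since $X'X=I_p$, statement (ii) corresponds to $\sqrt n(\hat\beta-\hat\beta_{\mathrm{BLUE}})\to0$ in the usual scaling. We have $\eta\le h\sum_lb_l$, so (i) holds in the bounded setting of [8]. If all leverages are of order $1/n$, then (i) becomes

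$$\sum_{l=1}^L\min(b_l,n_l)=o(n).$$

For balanced data this is $b=o(n)$. The number of covariance parameters may therefore far exceed $n$.

**5. The special case of balanced data.** Let $L=1$ and $b/n\to\gamma\in(0,\infty)$, with $\gamma\ne1$. We identify $V$ with $V(1)$. By Theorem 4, the BLUE cannot be matched uniformly, and we now find what replaces it.

Let $\Lambda$ be a $b\times b$ diagonal matrix with entries in $[1,\kappa]$, whose empirical distribution tends to $H$. Let $\mathcal O=\{O\Lambda O':O\text{ orthogonal}\}$, and let $\pi_{\mathcal O}$ be the distribution on $\mathcal O$ induced by Haar measure.

We use the Marchenko–Pastur theorem and its refinement by Ledoit and Péché [13]. Let $S$ be the sample second moment matrix of $m$ independent $N(0,V)$ vectors, where $V\in\mathcal O$ and $b/m\to\gamma$. Then there is a distribution $F$, determined by $H$ and $\gamma$, such that for every bounded continuous $g$,

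$$(5.1)\qquad \frac1b\operatorname{tr}g(S)\to\int g\,dF,\qquad \frac1b\operatorname{tr}\{Vg(S)\}\to\int g\,\delta\,dF$$

in probability. Here $\delta(x)=x/|1-\gamma-\gamma xs(x)|^2$ for $x>0$, and $s(x)$ is the limit of $\int(y-z)^{-1}dF(y)$ as $z\to x$ from the upper half plane. If $\gamma>1$, then $1/\delta(0)=\gamma(\gamma-1)\int_{x>0}x^{-1}dF(x)$. Put

$$\Phi=\int\frac{dF}{\delta}=\int_{x>0}\frac{|1-\gamma-\gamma xs(x)|^2+(\gamma-1)_+^2}{x}\,dF(x).$$

To attain the bound we use the covariance estimator of Abadir, Distaso and Žikeš [1] and Lam [12]. From $m$ pilot vectors, set aside $k=\lceil\sqrt m\rceil$. Compute $S$ from the rest, with orthonormal eigenvectors $u_j$, chosen uniformly at random in its null space. Let $\hat t_j$ be the average of $(u_j'z)^2$ over the $k$ vectors $z$ set aside, clipped to $[1,\kappa]$. Put $\hat V=\sum_j\hat t_ju_ju_j'$. Let $T^*$ be the estimator of Section 4.1 for the rule $w_{\hat V}$, where $K\to\infty$ and $K^4\mathrm E(h^{1/2})\to0$. It uses no knowledge of $H$.

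We allow the design to be random and independent of the errors, in which case risks are averaged over it. We call it *isotropic* if

$$\sup_{W=W',\,\|W\|\le1}\mathrm E\Big\|\sum_iX_i'WX_i-\frac{\operatorname{tr}W}{b}I_p\Big\|\to0 .$$

By Chebyshev's inequality this holds if, before normalization, the covariates at all visits are drawn independently from a fixed centered distribution with nonsingular covariance and finite fourth moments. When $p=1$, every design with $\sum_iX_iX_i'$ nonsingular becomes isotropic after a known linear transformation of the responses.

THEOREM 5. (i) *For every sequence of designs and estimators,*

$$\liminf_{n\to\infty}\int R(T,V)\,\pi_{\mathcal O}(dV)\ge1/\Phi .$$

(ii) *If $p$ is fixed and $h\to0$ in probability, then $\int R(T^*,V)\,\pi_{\mathcal O}(dV)\to1/\Phi$. If the design is also isotropic, then $\sup_{V\in\mathcal O}R(T^*,V)\to1/\Phi$, so that $T^*$ is asymptotically minimax on $\mathcal O$.*

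REMARK 4. The constant $1/\Phi$ lies between $(\int t^{-1}dH)^{-1}$ and $\int t\,dH$, the limiting variances of the BLUE and of OLS for isotropic designs. The integral $\Phi$ appears in [18] as the performance of the best shrinkage filter with independent training data. Theorem 5 shows that it bounds all estimators, including those that know $\Lambda$, and that no training data are needed.

**6. Discussion and concluding remarks.** The classical Gauss–Markov theorem identifies the best weights when the covariances are known. Theorems 1–3 show that when they are unknown, choosing weights is still essentially all there is to do. Every lower bound for that choice becomes, with no loss in the constant, a lower bound for estimating $\beta$. Theorems 4 and 5 were obtained in this way, and the same route is available for banded, sparse or factor covariance models.

The results have limits. Theorem 1 concerns squared error and normal errors; for a particular nonnormal distribution, nonlinear estimators may beat even the BLUE. The upper bounds are proved for linear means, fixed $p$ and bounded condition numbers, and only the one in Theorem 4 is free of normality. Finally, the two sides of Corollary 2 use slightly different pilot sizes. They give an exact asymptotic constant when the learning risk is insensitive to this difference, as it is in Section 5.

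**7. Proofs.** *Notation.* We write $\|A\|$ for the spectral norm and $\|A\|_2$ for the Frobenius norm. The letter $C$ denotes constants that depend only on $\kappa$, $p$ and $M$, unless stated otherwise. The pilot vectors of type $l$ are the rows of a matrix $Z_l$.

The main step is Lemma 1. A gradient can be much larger than the function itself, but averaging it over rotations with two spare observations exactly compensates for the differentiation. Lemma 2 then allows passage to a limit at all $V$ at once.

7.1. *Two lemmas.* Let the pilot sizes be $n_l+2$. Let $e(Z)\in\mathbb R^N$ be obtained by assigning the first $n_l$ rows of $Z_l$ to the subjects of type $l$. Let the $O_l$'s be independent Haar orthogonal matrices of orders $n_l+2$, and write $OZ=(O_lZ_l)_{1\le l\le L}$. Then $OZ$ has the same distribution as $Z$.

LEMMA 1. *Let $f:\mathbb R^N\to\mathbb R$ have a bounded continuous gradient, and put $w(Z)=\mathrm E_O\nabla f\{e(OZ)\}$. Then $\mathrm E_V(w'Vw)\le\mathrm E_Vf(\varepsilon)^2$ for all $V$.*

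PROOF. Right multiplication of $Z_l$ by $V(l)^{1/2}$ commutes with left multiplication by $O_l$. Replacing $f$ by $f(V^{1/2}\cdot)$, we may therefore assume that $V=I$.

Let $\sigma_1,\dots,\sigma_n$ be independent random signs, and define

$$f_i(\varepsilon)=\mathrm E_\sigma\{\sigma_if(\sigma_1\varepsilon_1,\dots,\sigma_n\varepsilon_n)\}.$$

This is the orthogonal projection of $f$ on the functions that are odd in $\varepsilon_i$ and even in every other $\varepsilon_j$. These subspaces are mutually orthogonal, so

$$(7.1)\qquad \sum_i\mathrm Ef_i^2\le\mathrm Ef^2 .$$

Let $\nabla_i$ be the gradient in $\varepsilon_i$. Then $\nabla_if_i(\varepsilon)=\mathrm E_\sigma(\nabla_if)(\sigma_1\varepsilon_1,\dots,\sigma_n\varepsilon_n)$. Haar measure is invariant under sign changes of rows, and hence

$$w_i(Z)=\mathrm E_O\nabla_if_i\{e(OZ)\}.$$

Fix $i\in I(l)$. Let $B$ be the $3\times b_l$ matrix formed by the row of $O_lZ_l$ assigned to subject $i$ and its two unassigned rows. Let $g$ be $f_i$ as a function of $\varepsilon_i$ alone, with the other arguments taken from $e(OZ)$. Then $g$ is odd, and $B$ is a standard normal matrix independent of $g$.

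Haar measure is also invariant under rotations of these three rows. Thus $w_i(Z)=\mathrm E_O\mathrm E_u\nabla g(B'u)$, where $u$ is uniform on the unit sphere of $\mathbb R^3$. With $\tilde u$ an independent copy of $u$, Jensen's inequality gives

$$(7.2)\qquad \mathrm E|w_i|^2\le\mathrm E|\mathrm E_u\nabla g(B'u)|^2=\mathrm E\{\nabla g(B'u)'\nabla g(B'\tilde u)\}.$$

Given $u$ and $\tilde u$, the pair $(B'u,B'\tilde u)$ is distributed as a pair $(\xi,\xi_t)$ of standard normal vectors with cross-covariance $tI$, where $t=u'\tilde u$. In three dimensions, $u'\tilde u$ is uniform on $[-1,1]$. Moreover, for fixed $g$,

$$\frac d{dt}\mathrm E\{g(\xi)g(\xi_t)\}=\mathrm E\{\nabla g(\xi)'\nabla g(\xi_t)\}.$$

Indeed, both sides of this classical identity equal $\sum_kkt^{k-1}\mathrm E\,g_{[k]}^2$, where $g_{[k]}$ is the Hermite component of $g$ of degree $k$. Hence the right side of (7.2) is

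$$\frac12\int_{-1}^1\frac d{dt}\mathrm E\{g(\xi)g(\xi_t)\}\,dt=\frac12\big[\mathrm Eg(\xi)^2-\mathrm E\{g(\xi)g(-\xi)\}\big]=\mathrm Ef_i^2 .$$

Sum over $i$ and use (7.1). □

LEMMA 2. *Let $w^1,w^2,\dots$ be rules with $\sup_k\mathrm E_{V_0}|w^k|^2<\infty$ for some $V_0$. There is a rule $w$ such that $\mathrm E_V\psi(w)\le\limsup_k\mathrm E_V\psi(w^k)$ for every $V$ and every convex $\psi:\mathbb R^N\to[0,\infty)$.*

PROOF. A subsequence converges weakly in $L^2$ under $V_0$ to some $w$. By Mazur's lemma, there are convex combinations of $\{w^j:j\ge k\}$ that converge to $w$ in $L^2$ as $k\to\infty$. Along a subsequence they converge almost surely. The distributions of $Z$ are mutually absolutely continuous, so this convergence holds under every $V$. Apply convexity and Fatou's lemma. □

7.2. *Proof of Theorem 1.* We may assume that $R(T,V_0)<\infty$ for some $V_0$. Let $R_\tau(T,V)$ be the mean squared error averaged over $\beta\sim N(0,\tau I_p)$. We claim that there is a rule $w^\tau$ such that

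$$(7.3)\qquad \mathrm E_V\{(w^\tau)'Vw^\tau+\tau|X'w^\tau-c|^2\}\le R_\tau(T,V)\qquad\text{for all }V.$$

First let $T$ be smooth with compact support, and put $f(x)=\mathrm E_\beta T(X\beta+x)$. For fixed $x$, the function $\beta\mapsto T(X\beta+x)-c'\beta$ has mean $f(x)$ and mean gradient $X'\nabla f(x)-c$. Projecting it on the affine functions of $\beta$, and integrating by parts, we get

$$\mathrm E_\beta\{T(X\beta+x)-c'\beta\}^2\ge f(x)^2+\tau|X'\nabla f(x)-c|^2 .$$

Let $w^\tau$ be the rule of Lemma 1 for this $f$. By Jensen's inequality, $\mathrm E_V|X'w^\tau-c|^2\le\mathrm E_V|X'\nabla f(\varepsilon)-c|^2$. Together with Lemma 1, this gives (7.3).

A general $T$ is locally square integrable, because $R(T,V_0)<\infty$. Choose smooth, compactly supported $T_k$ within $1/k$ of $T1_{\{|y|\le k\}}$ in $L^2(dy)$. The marginal distribution $N(0,V+\tau XX')$ of $Y$ has a bounded density. Hence $R_\tau(T_k,V)\to R_\tau(T,V)$ whenever the limit is finite. Applying Lemma 2 to the rules for the $T_k$'s proves the claim.

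Now apply Lemma 2 to $w^\tau$, $\tau=1,2,\dots$, noting that $R_\tau\le R$. The choice $\psi(w)=w'Vw$ gives (3.1). The choice $\psi(w)=|X'w-c|^2$, at $V_0$, gives $X'w=c$ almost everywhere. On the exceptional null set, put $w=Xc$.

It remains to show that one extra vector is not enough. Consider Example 3, with the common mean $\beta$ as the target, and let the $V(l)$'s be independent and uniform on $\{1,2\}$. Put

$$q_k(s)=\tfrac12\sum_{t=1,2}t^{-k/2}e^{-s/(2t)},\qquad a_k=\{2^{k/2}\Gamma(k/2)\}^{-1}.$$

The sum of squares $s$ of $k$ errors of one type has density $a_ks^{k/2-1}q_k(s)$. Given these errors, the posterior mean of the variance is $q_{k-2}(s)/q_k(s)$. Let $\varphi_k$ be the expected reciprocal of this posterior mean. By the strict Jensen inequality, $\varphi_{r+1}<\varphi_{r+2}$. Conditioning on the pilot sample and using Jensen's inequality again, every unbiased rule with pilot sizes $r+1$ has average variance at least $1/(Lr\varphi_{r+1})$.

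The error vector $x\in\mathbb R^r$ of one type has marginal density proportional to $q_r(|x|^2)$. Its score for a common shift is $\psi(x)=(1_r'x)\,q_{r+2}(|x|^2)/q_r(|x|^2)$. By spherical symmetry and $a_r=ra_{r+2}$,

$$J:=\mathrm E\psi^2=a_r\int_0^\infty s^{r/2}\frac{q_{r+2}(s)^2}{q_r(s)}\,ds=r\varphi_{r+2}.$$

Let $Y_{(l)}$ be the vector of responses of type $l$, and let $\bar Y$ be the grand mean. Put

$$T=\bar Y+(LJ)^{-1}\sum_l\psi(Y_{(l)}-\bar Y1_r).$$

The ratio $q_{r+2}/q_r$ is bounded, and its derivatives decay exponentially. So the first two derivatives of $\psi$ in the direction $1_r$ are bounded, and the first has mean $J$. By Taylor expansion, $T-\beta=(LJ)^{-1}\sum_l\psi(\varepsilon_{(l)})$ plus a remainder of order $1/L$ in $L^2$. Since $T-\beta$ is a function of the errors alone, the average of $R(T,V)$ is $\{1+o(1)\}/(Lr\varphi_{r+2})$. For large $L$ this is less than $1/(Lr\varphi_{r+1})$. □

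7.3. *Proofs of Corollary 1, Remark 2 and Theorem 2.* If $X'w=c$, then $w'Vw=v(V)+(w-w_V)'V(w-w_V)$, which gives (3.2). Also $\int G(w,V)\,\pi(dV)=\mathrm E(w'\bar Vw)\ge\mathrm E\,v(\bar V)$, which gives (3.3).

For Remark 2, let $\tilde T$ be $T$ clipped to $[-M,M]$. On $|\beta|\le M$, clipping reduces the loss, and the nonlinear and linear models are at total variation distance $o(1)$. So $R_\tau(\tilde T,V)$, computed in the linear model, is at most

$$R(T,V)+o(1)+4\mathrm E(|\beta|^21_{\{|\beta|>M\}}).$$

By (7.3), its $\pi$-average is at least

$$\mathrm E\min_w\{w'\bar Vw+\tau|X'w-c|^2\}=\mathrm E\,c'(\tau^{-1}I_p+X'\bar V^{-1}X)^{-1}c\ge\mathrm E\,v(\bar V)-\kappa^2/\tau .$$

Let $n$, $M$ and $\tau$ tend to infinity, in that order.

For Theorem 2, rescale so that $\mathcal V\subset\mathcal V_\kappa$ for some $\kappa$. Let $\mathcal W$ be the set of unbiased rules with $|w|^2\le\kappa$. It is convex, and weakly compact in $L^2$ under any fixed $V$. By Theorem 1 and truncation, some $w^0\in\mathcal W$ satisfies (3.1) on $\mathcal V$. Consider

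$$Q(w,\pi)=\int\{G(w,V)-G(w^0,V)\}\,\pi(dV).$$

For $w\in\mathcal W$, $G(w,\cdot)$ is continuous, so $Q$ is affine and weakly continuous in $\pi$. In $w$, it is convex and norm continuous by bounded convergence, hence weakly lower semicontinuous. Both arguments range over compact convex sets, so Sion's minimax theorem [20] gives a saddle point $(w^*,\pi^*)$.

Since $Q(w^0,\cdot)=0$, the value is at most zero. Thus $G(w^*,V)\le G(w^0,V)$ on $\mathcal V$. Under $\pi^*$, the almost surely unique minimizer of $\mathrm E(w'\bar Vw)$ among unbiased rules is $w_{\bar V}$. It belongs to $\mathcal W$, because $|w_{\bar V}|^2\le v(\bar V)\le\kappa$. Hence $w^*=w_{\bar V}$. □

7.4. *Proofs of Theorem 3 and Corollary 2.* The blocks are labeled independently, and each contributes at most one subject to $F_k$. So for any nonrandom vectors $y_i$,

$$(7.4)\qquad \mathrm E\Big|\sum_{i\in F_k}y_i-\frac1K\sum_iy_i\Big|^2\le\frac1K\sum_i|y_i|^2 .$$

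Taking $y_i=X_i'X_i$, we see that the procedure stops at step 2 with probability at most $4Kph$. This event depends only on the labels, so it contributes at most $CKh$ to the risk.

Put $\Delta=0$ on this event, and $\Delta=\beta-\tilde\beta$ otherwise. In both cases define $d_i=X_i\Delta$ and $r_i=\varepsilon_i+d_i$. Let $\mathcal F$ be generated by the labels and $\Delta$. Given the labels, $\Delta$ is centered normal with covariance at most $2\kappa KI_p$, and it is independent of the errors outside $F_0$. Also $|d_i|^2\le h|\Delta|^2$ and $\sum_i|d_i|^2=|\Delta|^2$.

Write $w^{(k)}=w(Z^{(k)})$. Unless the procedure stops,

$$(7.5)\qquad T_w-c'\beta=\frac K{K-1}\sum_{k=1}^{K-1}(U_k+D_k'\Delta),$$

where $U_k=\sum_{i\in F_k}\varepsilon_i'w_i^{(k)}$ and $D_k=\sum_{i\in F_k}X_i'w_i^{(k)}-c/K$.

We first compare $Z^{(k)}$ with a true pilot sample $Z$. Given $\mathcal F$, its vectors are independent equal mixtures of $N(d_i,V_i)$ and $N(-d_i,V_i)$. The chi-square divergence from the distribution of $Z$ is

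$$\prod_i\cosh(d_i'V_i^{-1}d_i)-1\le\exp(h|\Delta|^4/2)-1,$$

where the product is over the subjects used. Hence the total variation distance is at most $h^{1/2}|\Delta|^2$.

After truncation, $\sum_{i\in F_k}w_i'V_iw_i$ and $|D_k|$ are bounded by $C$. We may therefore replace $Z^{(k)}$ by an independent $Z$, at a cost given by this distance. Each subject lies in $F_k$ with probability $1/K$, so

$$(7.6)\qquad \mathrm EU_k^2=\mathrm E\sum_{i\in F_k}(w_i^{(k)})'V_iw_i^{(k)}\le\frac{G(w,V)}K+CKh^{1/2}.$$

Similarly, apply (7.4) to $y_i=X_i'w_i(Z)$, for which $\sum_iy_i=c$ and $\sum_i|y_i|^2\le\kappa h$. This gives

$$(7.7)\qquad \mathrm E(|D_k|^2|\Delta|^2)\le Ch+Ch^{1/2}\mathrm E|\Delta|^4\le CK^2h^{1/2}.$$

It remains to control the dependence among the $U_k$'s. Let $\mathcal G$ be generated by $\mathcal F$ and the vectors $\sigma_ir_i$, $i\notin F_0$. Given $\mathcal G$, all the weights are fixed, and the $\varepsilon_i$, $i\notin F_0$, are independent with means

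$$\zeta_i=r_i\tanh(d_i'V_i^{-1}r_i)-d_i .$$

Given $\mathcal F$, the $\zeta_i$'s are independent and centered, and for every fixed vector $a$,

$$\mathrm E\{(a'\zeta_i)^2|\mathcal F\}\le C|a|^2|d_i|^2 .$$

Indeed, if $|d_i|\le1$, bound the left side by $\mathrm E\{(a'r_i)^2(d_i'V_i^{-1}r_i)^2|\mathcal F\}$. If $|d_i|>1$, bound it by $\mathrm E(a'\varepsilon_i)^2$.

Given $\mathcal F$, the vector $w^{(k)}$ is independent of the $\zeta_i$, $i\in F_k$. Hence $\mathrm E\{\mathrm E(U_k|\mathcal G)^2\}\le Ch\,\mathrm E|\Delta|^2\le CKh$. The $U_k$'s are independent given $\mathcal G$, so (7.6) yields

$$\mathrm E\Big(\sum_kU_k\Big)^2\le\sum_k\mathrm EU_k^2+K\sum_k\mathrm E\{\mathrm E(U_k|\mathcal G)^2\}\le\frac{K-1}KG(w,V)+CK^3h^{1/2}.$$

Combining this with (7.5), (7.7) and Minkowski's inequality proves Theorem 3. Corollary 2 follows from Theorems 1 and 3, because $v(V)\ge1$ and OLS has risk at most $\kappa$. □

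7.5. *Proof of Theorem 4.*

(i)⇒(ii). Choose a smooth function $g$ that equals $1/x$ on $[1,\kappa]$, lies between two positive constants, and equals one constant outside a compact set. By Fourier inversion, for symmetric $A$ and $B$,

$$(7.8)\qquad g(A)-g(B)=\mathrm i\int\hat g(t)\int_0^te^{\mathrm isA}(A-B)e^{\mathrm i(t-s)B}\,ds\,dt,$$

where $\int|t\hat g(t)|\,dt<\infty$. In particular, $\|g(A)-g(B)\|_2\le C\|A-B\|_2$.

Split each type with $n_l\ge2b_l$ into two halves of sizes at least $n_l/3$. For $i$ in one half, let $S_i$ be the second moment matrix of the OLS residuals in the other half, and put $W_i=g(S_i)$. For the remaining types put $W_i=I$. Let $\hat\beta$ solve $\sum_iX_i'W_i(Y_i-X_i\beta)=0$.

Define $S_i^\circ$ and $W_i^\circ$ in the same way from the true errors. The moment condition gives $\mathrm E|(S_i^\circ-V_i)a|^2\le C(b_l/n_l)|a|^2$ for every fixed $a$. Use (7.8) with $A=S_i^\circ$ and $B=V_i$. The left exponential is unitary and the right one is nonrandom, so

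$$\mathrm E\sum_i\|(W_i^\circ-V_i^{-1})X_i\|_2^2\le C\eta .$$

The unsplit types satisfy this bound trivially. It follows that $\sum_iX_i'(W_i^\circ-V_i^{-1})X_i=O_P(\eta^{1/2})$. The same holds for $\sum_iX_i'(W_i^\circ-V_i^{-1})\varepsilon_i$. To see this, sum separately over the first halves, the second halves and the unsplit types; within each sum the weights are independent of the errors.

Now let $\Delta=\beta-\hat\beta_{\mathrm{OLS}}=O_P(1)$. For a half $A$ of type $l$, put $N_A^2=\sum_{q=1}^p\|\sum_{i\in A}\varepsilon_ix_{iq}'\|_2^2$, where $x_{iq}$ is column $q$ of $X_i$. Then $\mathrm EN_A^2\le\kappa b_lH_l$. If $i\in A$ and $A^*$ is the other half,

$$\|W_i-W_i^\circ\|_2\le Cn_l^{-1}(|\Delta|N_{A^*}+|\Delta|^2H_l).$$

So replacing $W_i^\circ$ by $W_i$ changes each of the two sums by at most

$$C(|\Delta|+|\Delta|^2)\sum_A\frac{N_A^2+H_l^2}{n_l}=O_P(\eta).$$

Hence $\hat\beta-\hat\beta_{\mathrm{BLUE}}=O_P(\eta^{1/2})$, uniformly over $\mathcal P$.

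(ii)⇒(iii). Project $\hat\beta$ on the ball of radius $M_n$ about $\hat\beta_{\mathrm{OLS}}$. The distance from the projection to $\hat\beta_{\mathrm{BLUE}}$ is at most

$$\min(|\hat\beta-\hat\beta_{\mathrm{BLUE}}|,2M_n)+(|\hat\beta_{\mathrm{BLUE}}-\hat\beta_{\mathrm{OLS}}|-M_n)_+ .$$

If $M_n\to\infty$ slowly enough, this tends to zero in $L^2$, uniformly.

(iii)⇒(i). Suppose that $\eta\ge\eta_0>0$ along a subsequence. Put $\alpha=\eta_0/(2p)$, and call type $l$ *hard* if $b_l\ge\alpha n_l$. The hard types have total leverage at least $\eta_0/2$. Below, the $c_j$'s are positive constants that depend only on $\kappa$ and $\alpha$.

For the hard types, let $V(l)=O_l\Lambda_lO_l'$ independently, where $O_l$ is Haar and the diagonal entries of $\Lambda_l$ are independent and uniform on $\{1,\kappa\}$. For the other types, let $V(l)=I$. We claim that for each hard type, dropping the index $l$,

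$$(7.9)\qquad \mathrm E\|V-\bar V\|_2^2\ge c_1b .$$

Enlarging the pilot sample can only reduce the left side, so we may take its size to be $m=\lceil3b/\alpha\rceil\ge n_l+2$. If $b=1$, then $m$ is fixed and the posterior is nondegenerate, so (7.9) holds.

Let $b\ge2$, and let $S$ be the pilot second moment matrix. The posterior is invariant under reflection in any eigenvector of $S$. Hence $\bar V$ commutes with $S$, and $\|SV-VS\|_2\le2\|S\|\,\|V-\bar V\|_2$. In an eigenbasis of $V$, with eigenvalues $t_j$, we have $\mathrm E(S_{jk}^2|V)=t_jt_k/m$ for $j\ne k$. Therefore

$$\frac{(\kappa-1)^2b(b-1)}{2m}\le\mathrm E\|SV-VS\|_2^2\le4(\mathrm E\|S\|^4)^{1/2}\big(\kappa^2b\,\mathrm E\|V-\bar V\|_2^2\big)^{1/2}.$$

The norm of an $m\times b$ standard normal matrix exceeds $\sqrt m+\sqrt b+t$ with probability at most $e^{-t^2/2}$ (Davidson and Szarek [6]). Since $m\ge b$, we have $\mathrm E\|S\|^4\le C$, and (7.9) follows.

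Next, $\mathrm E(V-\bar V|Z)=0$ implies that

$$\mathrm E(V^{-1}-\bar V^{-1})=\mathrm E\{\bar V^{-1}(V-\bar V)V^{-1}(V-\bar V)\bar V^{-1}\}.$$

By rotation invariance, this matrix is a multiple of $I$. By (7.9), the multiple is at least $c_2=c_1\kappa^{-3}$.

Return to the full model, and put $A=\mathrm E(X'V^{-1}X)\le I_p$ and $B=\sum_{\text{hard}}X_i'X_i$. We have shown that $\mathrm E(X'\bar V^{-1}X)\le A-c_2B$. Apply (3.3) to each coordinate of $\beta$, and use Jensen's inequality:

$$(7.10)\qquad \sum_{q=1}^p\int R(\hat\beta_q,V)\,\pi(dV)\ge\operatorname{tr}(A-c_2B)^{-1}\ge\operatorname{tr}A^{-1}+c_2\eta_0/2 .$$

On the other hand, $\operatorname{var}\{x'V(l)^{-1}x\}\le3/b_l$ for every unit vector $x$, as is seen by conditioning on $O_l$. So for unit $a\in\mathbb R^p$,

$$\operatorname{var}(a'X'V^{-1}Xa)\le3\sum_{\text{hard}}H_l^2/b_l\le3ph/\alpha\to0,$$

where we used $H_l\le n_lh$. Hence $\mathrm E\operatorname{tr}(X'V^{-1}X)^{-1}=\operatorname{tr}A^{-1}+o(1)$, and (7.10) contradicts (iii). □

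7.6. *Proof of Theorem 5.*

(i) Let $m=n+2$, and work in an eigenbasis of the pilot second moment matrix $S$, with eigenvalues $\lambda_j$. As in Section 7.5, $\bar V$ is diagonal in this basis, with entries $v_j\in[1,\kappa]$. By rotation invariance, $\mathrm E(\bar V^{-1})=\Phi_nI$ in the original basis, where $\Phi_n=\mathrm E(b^{-1}\sum_jv_j^{-1})$. By (3.3) and Jensen's inequality, the average risk is at least $1/\Phi_n$, whatever the design. We show that $\Phi_n\to\Phi$.

Write $\Omega=V^{-1}$. With respect to $\pi_{\mathcal O}$, the posterior has density proportional to $\exp(-\frac m2\sum_j\lambda_j\Omega_{jj})$. Rotate $V$ in the $(j,k)$ coordinate plane. At angle zero, $V_{jk}$ has derivative $V_{kk}-V_{jj}$, and the exponent has derivative $-m(\lambda_j-\lambda_k)\Omega_{jk}$. Invariance of $\pi_{\mathcal O}$ therefore gives

$$v_k-v_j=m(\lambda_j-\lambda_k)\,\mathrm E(V_{jk}\Omega_{jk}|Z).$$

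Since $\sum_{j,k}|V_{jk}\Omega_{jk}|\le\|V\|_2\|\Omega\|_2\le\kappa b$, we obtain, for every $t>0$,

$$(7.11)\qquad \frac1{b^2}\sum_{j,k}\frac{|v_j-v_k|}{|\lambda_j-\lambda_k|+t}\le\frac{\kappa m}b .$$

Let $\nu_n$ be the empirical distribution of the pairs $(\lambda_j,v_j)$. Taking conditional expectations in (5.1), we have $\int g(\lambda)\,d\nu_n\to\int g\,dF$ and $\int vg(\lambda)\,d\nu_n\to\int g\,\delta\,dF$ in probability. Every subsequence has a further subsequence along which these limits hold almost surely for a countable convergence-determining family of functions $g$. Along it, $\nu_n$ is almost surely tight. Any weak limit point $\nu$ has first marginal $F$ and satisfies $\mathrm E_\nu(v|\lambda)=\delta(\lambda)$. By (7.11),

$$\iint\frac{|v-\tilde v|}{|\lambda-\tilde\lambda|+t}\,d\nu\,d\nu\le\frac\kappa\gamma\qquad\text{for all }t>0 .$$

Suppose that $v$ is not a function of $\lambda$ under $\nu$. Then there are numbers $q<\tilde q$ and $\alpha>0$, and a bounded set $A$ with $F(A)>0$, such that both $\nu(v\le q|\lambda)$ and $\nu(v\ge\tilde q|\lambda)$ exceed $\alpha$ on $A$. It follows that $\iint_{A\times A}(|\lambda-\tilde\lambda|+t)^{-1}dF\,dF$ is bounded as $t\to0$. However, for $r\le1$ we can cover $A$ by $O(1/r)$ disjoint intervals of length $r$. By the Cauchy–Schwarz inequality, the pairs in $A\times A$ at distance at most $r$ then have measure at least a constant times $r$. So the integral grows at least like $\log(1/t)$, a contradiction.

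Thus $v=\delta(\lambda)$ almost surely under $\nu$, and $\int v^{-1}d\nu=\Phi$. Hence $b^{-1}\sum_jv_j^{-1}\to\Phi$ in probability, and $\Phi_n\to\Phi$ by bounded convergence.

(ii) By (i) and Theorem 3, it suffices to bound $G(w_{\hat V},V)$ by $1/\Phi+o(1)$. Now let $S$, $\lambda_j$ and $u_j$ be those in the definition of $\hat V$. They are computed from $\{1+o(1)\}n$ vectors, so (5.1) applies. Put $t_j=u_j'Vu_j$ and $W=\hat V^{-1}$. Then $\mathrm E(\hat t_j-t_j)^2\le2\kappa^2/k$.

The loss of the rule is bounded and equals $c'A^{-1}BA^{-1}c$, where $A=\sum_iX_i'WX_i$ and $B=\sum_iX_i'WVWX_i$. The matrix $W$ is independent of the design. If the design is isotropic, the loss is therefore

$$\frac{b^{-1}\sum_jt_j/\hat t_j^{\,2}}{(b^{-1}\sum_j1/\hat t_j)^2}+o_P(1)=\Big(\frac1b\sum_j\frac1{t_j}\Big)^{-1}+o_P(1),$$

uniformly on $\mathcal O$. The joint distribution of the $\lambda_j$'s and $t_j$'s is the same for all $V\in\mathcal O$. For bounded continuous $g$, (5.1) gives

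$$\frac1b\sum_j\frac1{t_j}\ge\frac1b\sum_j\{2g(\lambda_j)-g(\lambda_j)^2t_j\}\to\int(2g-g^2\delta)\,dF .$$

As $g$ approaches $1/\delta$ in $L^2(F)$, the right side tends to $\Phi$. This proves the assertion for isotropic designs.

For a general design, $\hat V$ is rotation equivariant. Averaging over $\pi_{\mathcal O}$ is thus the same as fixing $V=\Lambda$ and replacing each $X_i$ by $O'X_i$, with $O$ Haar. The rotated design is isotropic, because $x'OWO'x$ has mean $b^{-1}\operatorname{tr}W$ and variance at most $2/b$ when $|x|=1$ and $\|W\|\le1$. The preceding argument applies to it, and the theorem follows. □
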